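\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\widehat h}
\newcommand{\ii}{\mathrm i}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Reg}{\operatorname{Reg}}
\numberwithin{equation}{section}

\begin{document}

\title[Lang's conjecture and independent points]{Lang's conjecture and the heights of independent points on elliptic curves}
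\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a number field $K$ and an integer $\omega\geq0$, and put $s=\omega+[K:\Q]+1$. For all but finitely many elliptic curves $E/K$ with at most $\omega$ primes of split multiplicative reduction, we prove the Lang-type inequality $\hh(P)>c\,h(E)/(\log s)^5$, with $c$ absolute, for all but at most $s$ points of $E(K)$ modulo torsion. The exceptions generate a group of rank less than $\log s$. For the same curves, the product of the heights of $r$ independent points is at least $(c\,r^{-5}h(E))^r/s^2$. Nothing is assumed about the Szpiro ratio.
\end{abstract}

\maketitle

\section{Introduction}

If $E$ is an elliptic curve over a number field $K$, then the canonical height $\hh$ makes $E(K)/E(K)_{\tors}$ a Euclidean lattice. Uniform bounds for integral points and for primitive divisors depend on knowing that this lattice has few short vectors. Here ``short'' is measured against
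\[
h(E)=\max\left\{1,\ h(j),\ \frac{\log\cN_{K/\Q}(\cD_{E/K})}{[K:\Q]}\right\},
\]
where $j$ is the $j$-invariant and $\cD_{E/K}$ the minimal discriminant. Only finitely many curves over $K$ have $h(E)$ below a given bound.

This paper estimates the number of short vectors, and the product of the successive minima, in terms of the number $\omega(E)$ of primes of split multiplicative reduction.

\subsection{Lower bounds}

Lang \cite[p.~92]{Lang} predicted that there are no short vectors.

\begin{conjecture}[Lang]
\label{conj:lang}
For each number field $K$ there is $c(K)>0$ such that $\hh(P)\geq c(K)h(E)$ for all elliptic curves $E/K$ and all non-torsion $P\in E(K)$.
\end{conjecture}

Silverman \cite{Silv1} proved this with a constant which also depends on the number of primes where $j$ is not integral; see \cite{GS} for an explicit form. For the curves $y^2=x^3+b$ over $\Q$, which have no such primes, Voutier and Yabuta \cite{VY} found essentially the best constants. Hindry and Silverman \cite{HS} proved the inequality with a constant depending on the Szpiro ratio, and proved the conjecture over function fields of characteristic zero. David \cite{David} and Petsche \cite{Petsche} made the dependence on the Szpiro ratio polynomial.

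When the Szpiro ratio is not controlled, the known method works at the one place which contributes most to $h(j)$. For a semistable curve with $s$ bad or archimedean places, \cite[Th\'eor\`eme~1.2]{David} gives
\begin{equation}
\label{eq:david}
\hh(P)\gg\frac{h(E)}{s}\qquad\text{for all but $O(s)$ points $P\in E(K)$},
\end{equation}
with constants depending on $[K:\Q]$. We use all the places at once. For curves of large height, this replaces the denominator $s$ by a power of $\log s$.

\begin{theorem}
\label{thm:count}
Let $K$ be a number field and $s$ an integer. There is $h_0=h_0(K,s)$ such that the following holds for every elliptic curve $E/K$ with
\begin{equation}
\label{eq:hyp}
\omega(E)+[K:\Q]+1\leq s\qquad\text{and}\qquad h(E)\geq h_0 .
\end{equation}
The inequality
\[
\hh(P)>10^{-56}\,\frac{h(E)}{(\log s)^5}
\]
fails for at most $s$ elements $P$ of $E(K)/E(K)_{\tors}$, and these generate a subgroup of rank less than $\log s$.
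\end{theorem}

\begin{remark}
This falls short of Conjecture~\ref{conj:lang}. Exceptional points are allowed, a power of $\log s$ is lost, and the threshold $h_0$ depends on $s$ and is ineffective. We have not tried to optimise the numerical constants or the exponent $5$.
\end{remark}

\subsection{Products of heights}

Conjecture~\ref{conj:lang} implies that the regulator of a curve of rank $r$ is $\gg h(E)^r$. Autissier, Hindry and Pazuki \cite{AHP} proved an unconditional lower bound with exponent $(r-4)/3$ on $h(j)$. One of its two ingredients is the consequence
\[
\Reg(E/K)\gg h(E)^r/s^{r+2}
\]
of \eqref{eq:david}. We show that, for curves of large height, the power of $s$ need not grow with the rank.

\begin{theorem}
\label{thm:product}
Let $K$ be a number field and $s$ an integer. There is $h_0=h_0(K,s)$ such that, if $E/K$ satisfies \eqref{eq:hyp}, then for every $r\geq1$ and all linearly independent $P_1,\dots,P_r\in E(K)$,
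\[
\hh(P_1)\cdots\hh(P_r)\geq\frac{1}{s^2}\left(10^{-52}\,\frac{h(E)}{m^5}\right)^{r},
\qquad m=\min\{r,\lceil\log s\rceil\}.
\]
\end{theorem}

In particular, for each $\varepsilon>0$ these curves satisfy $\hh(P)\gg_\varepsilon s^{-\varepsilon}h(E)$ outside a subgroup of rank less than $2/\varepsilon$. In the next statement the regulator is formed from the pairing with $\langle P,P\rangle=\hh(P)$.

\begin{corollary}
\label{cor}
Suppose that $E/K$ satisfies \eqref{eq:hyp} and has rank $r\geq1$.

\noindent{\rm (a)} $\Reg(E/K)\geq s^{-2}\left(10^{-52}r^{-6}h(E)\right)^r$.

\noindent{\rm (b)} For $T\geq1$, at most $s\left(10^{54}r^5T\right)^{r/2}$ elements of $E(K)/E(K)_{\tors}$ satisfy $\hh(P)\leq T\,h(E)$.
\end{corollary}

The components met by $P_1,\dots,P_r$ at the multiplicative places define a probability measure on $(\R/\Z)^r$ with at most $2s$ atoms. We show that points of small height force this measure to have many atoms. The main case is that of a function field $\C(C)$, where $C$ is a curve which moves on a surface. There the Hodge index theorem gives a formula for all the Fourier coefficients of the measure simultaneously (Section~\ref{sect:nonarch}), and a weak-type estimate for Riesz transforms shows that the measure is spread out (Section~\ref{sect:torus}). In Section~\ref{sect:proof} we approximate a sequence of counterexamples over $K$ by such curves. This is possible unless a combination of the points is confined to a fixed curve, a case which Faltings' theorem lets us exclude.

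\section{Notation}

Let $F$ be a number field or the function field of a complex curve. In the first case, $|\cdot|_v$ extends a standard absolute value of $\Q$ and $d_v=[F_v:\Q_v]/[F:\Q]$. In the second, $|\cdot|_v=\exp(-\operatorname{ord}_v)$ and $d_v=1$. The Weil height $h$ is formed with these weights. For an elliptic curve $E/F$,
\[
\hh(Q)=\frac12\lim_{n\to\infty}\frac{h(x(nQ))}{n^2}=\sum_v d_v\lambda_v(Q),
\]
where, for $Q\neq O$, the local heights $\lambda_v(Q)$ are normalised as in \cite[Chapter~VI]{Silv2}.

Put $\ell_v=\log^+|j|_v$, so that $h(j)=\sum d_v\ell_v$. If $\ell_v>0$, choose a Tate uniformisation $E(\overline{F}_v)\simeq\overline{F}_v^{\,*}/q^{\Z}$. For archimedean $v$ we take $q=\exp(2\pi\ii\tau)$ with $\tau$ in the usual fundamental domain. If $Q$ corresponds to $u$, let
\[
t_v(Q)=\frac{\log|u|_v}{\log|q|_v}\in\T=\R/\Z .
\]
This is a homomorphism. We write $e(t)=\exp(2\pi\ii t)$, and $B_2(t)=t^2-t+1/6$ for $0\leq t\leq 1$, regarded as a function on $\T$.

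Suppose that $h(j)>0$ and $P_1,\dots,P_r\in E(F)$. For $a\in\Z^r$ put $P_a=\sum a_iP_i$. Let $\mathbf t_v=(t_v(P_1),\dots,t_v(P_r))$, and let $[\mathbf t]$ denote the unit mass at $\mathbf t\in\T^r$. We attach to $(E,P_1,\dots,P_r)$ the quadratic form and the probability measure
\begin{equation}
\label{eq:data}
\delta(a)=\frac{\hh(P_a)}{h(j)},\qquad
\mu=\frac{1}{h(j)}\sum_v d_v\ell_v\,\frac{[\mathbf t_v]+[-\mathbf t_v]}{2}.
\end{equation}
Over function fields, both are unchanged by finite extension of $F$. We extend $\delta$ to $\R^r$. Fourier coefficients of measures are $\widehat\mu(a)=\int e(a\cdot t)\,d\mu(t)$, so here
\[
h(j)\,\widehat\mu(a)=\sum_v d_v\ell_v\cos\left(2\pi t_v(P_a)\right).
\]

\section{Local Height Estimates}

\subsection{Comparison with Weil heights}

For a model $y^2=x^3+Ax+B$ of $E$ and $Q\neq O$, put
\[
h_*(Q)=\tfrac1{12}\,h\left(x(Q)^6:A^3:B^2\right).
\]
This does not depend on the model.

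\begin{lemma}
\label{lem:local}
For $Q\in E(F)\setminus\{O\}$,
\[
\hh(Q)=h_*(Q)-\frac{h(j)}{12}+\frac12\sum_v d_v\ell_vB_2(t_v(Q))+O(1).
\]
The implied constant is absolute, and the error is zero over function fields.
\end{lemma}

\begin{proof}
As $h(A^3:B^2)=h(j)+O(1)$, with equality over function fields, it suffices to show that
\begin{equation}
\label{eq:local}
\lambda_v(Q)=\frac1{12}\log^+\frac{|x(Q)|_v^6}{\max\{|A|_v^3,|B|_v^2\}}+\frac{\ell_v}2B_2(t_v(Q))+O\bigl(\bigl|\log|6|_v\bigr|\bigr).
\end{equation}

If $v$ is nonarchimedean, take a semistable minimal model over an extension of $F_v$, with first coordinate $x'$. By \cite[Theorems~VI.4.1 and VI.4.2]{Silv2}, $\lambda_v=\frac12\log^+|x'|_v+\frac12\ell_vB_2(t_v)$. We may take $x=36x'+3b_2$, $A=-27c_4$ and $B=-54c_6$. Since $|1728|_v\leq\max\{|c_4|_v^3,|c_6|_v^2\}\leq1$, we obtain \eqref{eq:local}.

If $v$ is archimedean, take $A=-E_4(\tau)/48$ and $B=E_6(\tau)/864$. Then $\max\{|A|^3,|B|^2\}$ is bounded above and below on the fundamental domain. After changing the sign of $Q$ if necessary, we may assume $|q|^{1/2}\leq|u|\leq1$. The $q$-expansions give $x=u/(1-u)^2+O(1)$ and $-\log|q|=\ell_v+O(1)$. By \cite[Theorem~VI.3.4]{Silv2}, $\lambda_v=\frac12\ell_vB_2(t_v)-\log|1-u|+O(1)$, and \eqref{eq:local} follows.
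\end{proof}

\begin{lemma}
\label{lem:approx}
Given $\varepsilon>0$, there are $M\geq1$ and real linear forms $\Psi,\Psi'$ with the following property. For all $F$, $E$ and $Q\in E(F)$ with $Q,2Q,\dots,MQ\neq O$, the numbers
\[
\hh(Q)\qquad\text{and}\qquad\sum_v d_v\ell_v\cos(2\pi t_v(Q))
\]
differ from the values of $\Psi$ and $\Psi'$, respectively, at $\left(h(j),h_*(Q),\dots,h_*(MQ)\right)$ by at most $\varepsilon h(j)+O_\varepsilon(1)$. The term $O_\varepsilon(1)$ is absent over function fields.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:local} applied to $nQ$ gives
\[
\left|\hh(Q)-n^{-2}h_*(nQ)\right|\leq n^{-2}\left(h(j)/6+O(1)\right),
\]
which provides $\Psi$. It also gives
\[
\sum_v d_v\ell_vB_2(nt_v(Q))=2n^2\hh(Q)-2h_*(nQ)+h(j)/6+O(1),
\]
so for each $n$ this sum can be approximated in the required way, to any accuracy. Finally, M\"obius inversion of $B_2(t)=\pi^{-2}\sum_{n\geq1}n^{-2}\cos(2\pi nt)$ shows that $\cos(2\pi t)$ is a uniform limit of linear combinations of the $B_2(nt)$.
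\end{proof}

\subsection{Additive reduction}

The following is a standard consequence of the argument of \cite{Silv1}.

\begin{lemma}
\label{lem:additive}
Let $E$ be defined over a number field $K$. If $h(E)$ is sufficiently large and $h(E)>3h(j)$, then $\hh(P)\geq10^{-4}h(E)$ for all non-torsion $P\in E(K)$.
\end{lemma}

\begin{proof}
Here $h(E)=\sum_{v\nmid\infty}d_v\log|\Delta_v|_v^{-1}$, where $\Delta_v$ is a minimal discriminant at $v$. At an additive place, $12P$ has nonsingular reduction, so $\lambda_v(12P)\geq\frac1{12}\log|\Delta_v|_v^{-1}$. At the other finite places, $\log|\Delta_v|_v^{-1}=\ell_v$ and
\[
\lambda_v(12P)\geq-\tfrac1{24}\ell_v=\tfrac1{12}\log|\Delta_v|_v^{-1}-\tfrac18\ell_v.
\]
At archimedean places, $\lambda_v(12P)\geq-\ell_v/24-O(1)$ by \eqref{eq:local}. Adding, we get
\[
144\,\hh(P)\geq \frac{h(E)}{12}-\frac{h(j)}8-O(1)\geq \frac{h(E)}{24}-O(1).\qedhere
\]
\end{proof}

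\section{Estimates on the Real Torus}
\label{sect:torus}

In this section and the next, we fix positive integers $n_1,\dots,n_r$ and put
\[
N=\prod_{i=1}^r(n_i+1),\qquad\Sigma=\{a\in\Z^r\setminus\{0\}:|a_i|\leq n_i\text{ for all }i\}.
\]
We give $\R^r$ the Euclidean norm $\left(\sum a_i^2/n_i^2\right)^{1/2}$, and write $\kappa(\delta)$ for the trace of a quadratic form $\delta$ with respect to it. For the form in \eqref{eq:data}, $\kappa(\delta)=\sum n_i^2\,\hh(P_i)/h(j)$.

\subsection{The Fej\'er kernel}

Fej\'er kernels in one variable were used on component groups in \cite{HS}. We use the product kernel
\[
\Phi=|g|^2,\qquad g(y)=N^{-1/2}\sum_{0\leq a_i\leq n_i}e(a\cdot y).
\]
It is even, has integral $1$, and its frequencies lie in $\Sigma\cup\{0\}$. For a probability measure $\mu$ on $\T^r$, let
\[
\cI(\mu)=\int_{\T^r}(\mu*\Phi)^{3/4}.
\]
The functional $\cI$ is concave, is invariant under $t\mapsto-t$, and is a continuous function of the $\widehat\mu(a)$ with $a\in\Sigma$.

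\begin{lemma}
\label{lem:atoms}
If $\mu$ is supported on at most $n$ points, then $\cI(\mu)\leq3^r(n/N)^{1/4}$.
\end{lemma}

\begin{proof}
On $|y_i|\leq1/2$, the $i$-th factor of $\Phi$ is at most $\min\{k,1/(4ky_i^2)\}$, where $k=n_i+1$. The integral of the $3/4$-th power of this bound is at most $3k^{-1/4}$. Hence $\int\Phi^{3/4}\leq3^rN^{-1/4}$. If $w_1,\dots,w_n$ are the masses of $\mu$, then $\cI(\mu)\leq\sum w_l^{3/4}\int\Phi^{3/4}$, and $\sum w_l^{3/4}\leq n^{1/4}$.
\end{proof}

\subsection{Riesz transforms}

Let $\alpha_1,\dots,\alpha_r$ be a basis of the linear forms on $\R^r$. Let $\partial_k$ be the constant vector field on $\T^r$ with $\partial_ke(a\cdot y)=2\pi\ii\,\alpha_k(a)e(a\cdot y)$. Suppose that $\gamma_1,\dots,\gamma_r\geq0$ and that $\Gamma=\sum\gamma_k\alpha_k^2$ does not vanish on $\Sigma$. Let $R_{kl}$ be the Fourier multiplier which kills constants and has symbol
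\[
m_{kl}(a)=\sqrt{\gamma_k\gamma_l}\,\alpha_k(a)\alpha_l(a)/\Gamma(a).
\]

\begin{lemma}
\label{lem:weak}
If the $f_{kl}$ are real trigonometric polynomials with frequencies in $\Sigma$, then
\[
\vol\Bigl\{\Bigl|\sum_{k,l}R_{kl}f_{kl}\Bigr|>\tfrac12\Bigr\}\leq5\sum_{k,l}\|f_{kl}\|_1 .
\]
\end{lemma}

\begin{remark}
We need the constant to be independent of $\Gamma$, over which we shall have no control. The idea of proving dimension-free weak-type bounds through an obstacle problem is taken from Ouyang, Spector and Stockdale \cite{OSS}, who treat first-order transforms. For second-order transforms the classical obstacle problem suffices.
\end{remark}

\begin{proof}
Replacing each $\gamma_k$ by $\gamma_k+\varepsilon$ and letting $\varepsilon\to0$, we may assume that $L=\sum\gamma_k\partial_k^2$ is elliptic. We may also assume that $\sigma=\sum\|f_{kl}\|_1<1$.

Let $f\geq0$ be Lipschitz with $\int f<1$. The functional
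\[
\int_{\T^r}\Bigl(\tfrac12\sum\gamma_k(\partial_ku)^2+(1-f)u\Bigr)
\]
is coercive on the nonnegative $u\in W^{1,2}(\T^r)$, by the Poincar\'e inequality and because $\int(1-f)>0$. A minimiser $u$ solves an obstacle problem. So $u\in W^{2,2}$, and $f^\flat=f+Lu$ satisfies $f^\flat\leq1$, with equality almost everywhere on $\{u>0\}$ (see \cite[Chapter~IV]{KS}). The second derivatives of $u$ vanish almost everywhere on $\{u=0\}$, and $f^\flat=f$ there. Consequently
\[
0\leq f^\flat\leq1,\qquad\vol\{u>0\}\leq\int f^\flat=\int f .
\]
Moreover $R_{kl}f^\flat-R_{kl}f=\sqrt{\gamma_k\gamma_l}\,\partial_k\partial_lu$ vanishes almost everywhere on $\{u=0\}$.

Apply this to the positive and negative parts of each $f_{kl}$ and subtract. We obtain functions $g_{kl}$ with $|g_{kl}|\leq1$ and $\|g_{kl}\|_1\leq\|f_{kl}\|_1$, such that $\sum R_{kl}f_{kl}=\sum R_{kl}g_{kl}$ outside a set of volume at most $\sigma$. Since $\sum m_{kl}^2=1$, the Cauchy--Schwarz inequality and Parseval's identity give
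\[
\Bigl\|\sum R_{kl}g_{kl}\Bigr\|_2^2\leq\sum\|g_{kl}\|_2^2\leq\sigma.
\]
By Chebyshev's inequality, the volume in the lemma is at most $\sigma+4\sigma$.
\end{proof}

\subsection{A lower bound for $\cI$}

\begin{lemma}
\label{lem:spread}
Let $(G,dp)$ be a finite measure space and $t:G\to\T^r$ a measurable map. Let $a\mapsto T_a$ be a linear map, and $a\mapsto W_a$ a homogeneous quadratic map, from $\R^r$ to $L^2(G,\R)$. Put $\Gamma(a)=\|T_a\|_2^2$. Let $\delta$ be a positive semidefinite quadratic form and $\nu$ a probability measure on $\T^r$. Suppose that
\begin{equation}
\label{eq:energy}
\|W_a\|_2^2\leq2\,\Gamma(a)\delta(a)\qquad\text{for all }a\in\R^r,
\end{equation}
and that for all $a\in\Sigma$ we have $\Gamma(a)>0$ and
\begin{equation}
\label{eq:fourier}
\Gamma(a)\,\widehat\nu(a)=-2\pi\ii\int_Ge(a\cdot t(p))\,T_a(p)W_a(p)\,dp .
\end{equation}
Then $\cI(\nu)\geq\frac12-45r^2\sqrt{\kappa(\delta)}$.
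\end{lemma}

\begin{proof}
Choose an orthonormal basis $\beta_1,\dots,\beta_r$ of $\R^r$, with coordinates $\alpha_1,\dots,\alpha_r$, such that $\Gamma=\sum\gamma_k\alpha_k^2$ and $\gamma_1\leq\dots\leq\gamma_r$. Put $\delta_k=\delta(\beta_k)$ and $\kappa=\kappa(\delta)=\sum\delta_k$. Write
\[
T_a=\sum_l\alpha_l(a)T_l,\qquad W_a=\sum_{i\leq k}\alpha_i(a)\alpha_k(a)W_{ik}.
\]
Then $\|T_l\|_2^2=\gamma_l$. We have $W_{kk}=W_{\beta_k}$, and $2W_{ik}=W_{\beta_i+\beta_k}-W_{\beta_i-\beta_k}$ for $i<k$. So \eqref{eq:energy} gives
\begin{equation}
\label{eq:Wik}
\|W_{ik}\|_2^2\leq4\gamma_k(\delta_i+\delta_k)\qquad(i\leq k).
\end{equation}
In particular, $T_lW_{ik}=0$ if $\gamma_k\gamma_l=0$. Put $f_{kl}=0$ in that case, and otherwise
\[
f_{kl}(y)=\frac1{\sqrt{\gamma_k\gamma_l}}\int_GT_l(p)\sum_{i\leq k}W_{ik}(p)\,(\partial_i\Phi)(y-t(p))\,dp .
\]
These are real trigonometric polynomials with frequencies in $\Sigma$. Comparing the coefficients of $e(-a\cdot y)$, we see from \eqref{eq:fourier} that
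\begin{equation}
\label{eq:riesz}
\nu*\Phi-1=\sum_{k,l}R_{kl}f_{kl}.
\end{equation}

We claim that $\partial=\sum w_i\partial_i$ satisfies $\|\partial\Phi\|_1\leq2\pi|w|$, where $|w|^2=\sum w_i^2$. Indeed, $\sum w_i\alpha_i(a)=\sum w_i'a_i/n_i$ with $|w'|=|w|$. When the $a_i$ are independent and uniform on $\{0,\dots,n_i\}$, this linear form has variance at most $|w|^2/4$. If $b$ is its mean, then $\|\partial g-2\pi\ii bg\|_2\leq\pi|w|$. The claim follows, because $\partial\Phi=2\operatorname{Re}\left(\overline g\,(\partial g-2\pi\ii bg)\right)$ and $\|g\|_2=1$.

By the claim, the Cauchy--Schwarz inequality and \eqref{eq:Wik},
\[
\|f_{kl}\|_1\leq\frac{2\pi}{\sqrt{\gamma_k}}\Bigl(\sum_{i\leq k}\|W_{ik}\|_2^2\Bigr)^{1/2}\leq4\pi\sqrt{\kappa+r\delta_k}
\]
when $\gamma_k\gamma_l\neq0$. Hence $\sum\|f_{kl}\|_1\leq4\sqrt2\,\pi r^2\sqrt\kappa\leq18r^2\sqrt\kappa$. By \eqref{eq:riesz} and Lemma~\ref{lem:weak}, $\nu*\Phi\geq1/2$ outside a set of volume at most $90r^2\sqrt\kappa$. The lemma follows.
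\end{proof}

\section{Nonarchimedean Estimates}
\label{sect:nonarch}

Let $\cE_A$ be the curve $y^2=x^3+Ax+A$, whose $j$-invariant is $6912A/(4A+27)$.

\begin{proposition}
\label{prop:surface}
Let $S$ be a smooth projective complex surface, $A:S\to\mathbb P^1$ a non-constant morphism, and $P_1,\dots,P_r\in\cE_A(\C(S))$. Suppose that, for every $a\in\Sigma$, we have $P_a\neq O$ and the functions $A$ and $x(P_a)$ are algebraically independent. Let $C$ be a general member of a very ample linear system on $S$. Let $\delta_C$ and $\mu_C$ be the data \eqref{eq:data} of the restriction of $(\cE_A,P_1,\dots,P_r)$ to $\C(C)$. Then
\[
\cI(\mu_C)\geq\tfrac12-45r^2\sqrt{\kappa(\delta_C)}.
\]
\end{proposition}

\begin{remark}
The bound does not involve $S$ or $C$, except through $\delta_C$. The use of reduction graphs and canonical measures to bound heights from below goes back to the work of Zhang \cite{Zh1} and Gubler \cite{Gub} on the Bogomolov conjecture.
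\end{remark}

We use the intersection theory of integrable adelic line bundles on a curve $Y$ over a function field \cite{Zh1,Zh2,CL}, with real coefficients, and recall what is needed. Such a bundle $\overline L$ has a curvature measure $c_1(\overline L)_v$ of mass $\deg L$ on each Berkovich curve $Y_v^{\mathrm{an}}$. If $\overline L$ comes from a line bundle on a regular semistable model, then this measure gives each vertex of the reduction graph $G_v$ the degree of the bundle on the corresponding component. A continuous piecewise smooth function $U$ on finitely many of the $G_v$ defines a bundle $\cO(U)$ of degree $0$, with
\[
\cO(U)\cdot\overline L=\sum_v\int U\,c_1(\overline L)_v,\qquad\cO(U)^2=-\sum_v\int_{G_v}U'^2\,dp .
\]
Here $dp$ is the length measure, and derivatives refer to fixed orientations of the edges. The curvature of $\cO(U)$ is $\Delta U$, which is $U''dp$ plus, at each point, a mass equal to the sum of the outgoing slopes. Finally, $\overline L^2\leq0$ if $\deg L=0$. This is the limit of the Hodge index inequalities on the models of $Y$.

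\begin{proof}[Proof of Proposition~\ref{prop:surface}]
We verify the hypotheses of Lemma~\ref{lem:spread}.

\smallskip
{\sc Step 1: the graphs.} Let $F_0$ be the algebraic closure of $\C(A)$ in $\C(S)$. Then $\C(S)$ is the function field of a smooth projective geometrically connected curve over $F_0$. Choose a finite extension $F$ of $F_0$ over which $E=\cE_A$ is semistable and this curve, now called $Y$, has a regular semistable model $\mathcal Y$ with a morphism $\pi:\mathcal Y\to S$. Each $P_a$ is a morphism $Y\to E$ over $F$, and it is non-constant for $a\in\Sigma$.

From now on, $v$ runs over the places of $F$ with $\ell_v>0$. Put $J=\sum\ell_v$, and let $G$ be the disjoint union of the reduction graphs $G_v$. The composite
\[
t_a:Y_v^{\mathrm{an}}\xrightarrow{\ P_a\ }E_v^{\mathrm{an}}\xrightarrow{\ t_v\ }\T
\]
is locally of the form $-\ell_v^{-1}\log|u|$ with $u$ an invertible analytic function. By the slope formula \cite[Section~5]{BPR}, $t_a$ factors through the retraction to $G_v$, is affine on each edge, and has outgoing slopes summing to zero at each vertex. Clearly $t_a=a\cdot t$ for a map $t:G\to\T^r$.

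\smallskip
{\sc Step 2: the bundles.} Let $\theta$ be $\cO_E(O)$ with its canonical adelic metric. Its height function is $\hh$, and $\theta^2=0$. Put $\theta_a=P_a^*\theta$. By the theorem of the cube, $a\mapsto\theta_a$ is quadratic, and we extend it to $a\in\R^r$. The projection formula gives $\theta_a^2=0$ for integral $a$, and hence for real $a$. Put $\Gamma(a)=\deg\theta_a$, which is positive on $\Sigma$.

By Tate's formula for the local height, $\theta$ has local trivialising sections on $E_v^{\mathrm{an}}$ with $-\log\|\cdot\|=\frac12\ell_v(\tau^2-\tau+\frac16)$, where $\tau$ is a real lift of $t_v$. We pull back and apply $\Delta$. By Step~1 no point masses occur, so
\begin{equation}
\label{eq:curv}
c_1(\theta_a)_v=\ell_v\,t_a'^2\,dp,\qquad\text{and}\qquad\ell_v\int_{G_v}t_a'^2\,dp=\Gamma(a)\quad\text{for every }v.
\end{equation}
These identities are quadratic in $a$, so they hold for real $a$.

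By Bertini's theorem, $\pi^*C$ is a smooth curve without vertical components, and it meets the fibres above the places $v$ transversally at smooth points. Its components are finite covers of $C$, so $\delta_C$ and $\mu_C$ can be computed on it. Let $H$ be the adelic bundle defined by the divisor $\pi^*C$, divided by its degree on $Y$. Then
\begin{equation}
\label{eq:H}
\deg H=1,\qquad H^2\geq0,\qquad\theta_a\cdot H=J\,\delta_C(a).
\end{equation}
Each point of $\pi^*C$ above $v$ is a place unramified over $v$, at which $(P_1,\dots,P_r)$ has position $t(p)\in\T^r$, where $p$ is the vertex of the component containing that point. Therefore $\mu_C$ is the symmetrisation, under $t\mapsto -t$, of
\[
\nu=\frac1J\sum_v\ell_v\,t_*c_1(H)_v .
\]

\smallskip
{\sc Step 3: the Hodge index theorem.} The measure $c_1(\theta_a)_v-\Gamma(a)c_1(H)_v$ on the connected graph $G_v$ has mass zero. So there is a piecewise quadratic function $U_a$ on $G$, unique up to a constant on each $G_v$, with
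\begin{equation}
\label{eq:U}
-\Delta U_a=c_1(\theta_a)_v-\Gamma(a)c_1(H)_v\qquad\text{on }G_v.
\end{equation}
Its derivative $U_a'$ is quadratic in $a$. The bundle $\theta_a-\Gamma(a)H+\cO(U_a)$ has degree zero. Expanding its self-intersection by means of \eqref{eq:H} and \eqref{eq:U}, we get
\[
0\geq-2J\,\Gamma(a)\delta_C(a)+\Gamma(a)^2H^2+2\int_GU_a'^2\,dp-\int_GU_a'^2\,dp .
\]
On $G_v$ put $T_a=\ell_vt_a'/\sqrt J$ and $W_a=U_a'/\sqrt J$. Then $\|T_a\|_2^2=\Gamma(a)$ by \eqref{eq:curv}, and the last inequality gives \eqref{eq:energy} with $\delta=\delta_C$.

\smallskip
{\sc Step 4: the Fourier coefficients.} Let $a\in\Z^r$. Since $t_a'$ is constant on edges and the outgoing slopes sum to zero at each vertex,
\[
2\pi\ii\int_{G_v}e(t_a)\,t_a'^2\,dp=\int_{G_v}\left(e(t_a)\right)'t_a'\,dp=0 .
\]
Thus $e(t_a)$ has integral zero against $c_1(\theta_a)_v$. Integrating it against \eqref{eq:U} now gives
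\[
\Gamma(a)\int e(t_a)\,c_1(H)_v=-2\pi\ii\int_{G_v}e(t_a)\,t_a'U_a'\,dp .
\]
Multiplying by $\ell_v/J$ and summing over $v$, we obtain \eqref{eq:fourier}.

Lemma~\ref{lem:spread} therefore applies to $\nu$. By concavity and symmetry, $\cI(\mu_C)\geq\cI(\nu)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:product}}
\label{sect:proof}

\subsection{From moving curves to rational points}

Besides Faltings' theorem \cite{Fal}, we use the following three results.

\smallskip
\noindent(i) (Hindry--Silverman \cite[Theorem~6.1]{HS}.) Over the function field of a curve of genus $g$ in characteristic zero, a non-torsion point $Q$ of an elliptic curve satisfies $\hh(Q)\geq10^{-15.5-23g}(\deg\cD)/12$. Since $\deg\cD\geq\deg j$, this gives $\hh(Q)\geq2\cdot10^{-40}\deg j$ when $g\leq1$.

\smallskip
\noindent(ii) (Silverman \cite[Theorem~III.11.1]{Silv2}.) Let $Q$ be a section of an elliptic surface over $\overline\Q$ with non-constant $j$. Then $\hh(Q_z)/h(j(z))\to\hh(Q)/\deg j$ as $z$ runs through algebraic points of the base with $h(j(z))\to\infty$.

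\smallskip
\noindent(iii) (Boucksom--Demailly--P\u aun--Peternell \cite[Theorem~2.2]{BDPP}.) Let $Z'$ be a smooth projective complex variety of dimension $n$. A linear form on $N^1(Z')_\R$ which is nonnegative on effective divisors lies in the closed convex cone generated by the classes $\varphi_*(H_1\cdots H_{n-1})$. Here $\varphi:Z''\to Z'$ is a birational morphism from a smooth projective variety, and the $H_i$ are very ample on $Z''$.

\smallskip
The use of (iii) to approximate limits of heights by curves appears in the work of Ben Yaacov and Hrushovski on globally valued fields \cite{BH}.

\begin{proposition}
\label{prop:main}
Fix a number field $K$ and positive integers $s,n_1,\dots,n_r$ with $\prod(n_i+1)>512\cdot81^rs$. Put $\eta_r=10^{-40}r^{-5}$. Then $h(j)$ is bounded on the set of elliptic curves $E/K$ having independent points $P_1,\dots,P_r\in E(K)$ such that
\[
n_i^2\,\hh(P_i)\leq\eta_r\,h(j)\qquad(1\leq i\leq r)
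\]
and such that the measure $\mu$ in \eqref{eq:data} is supported on at most $2s$ points.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of such data, indexed by $k$, with $h(j_k)\to\infty$. We may assume that $j_k\neq0,1728$ and that the measures $\mu_k$ converge weakly to a measure $\mu_\infty$. By Lemma~\ref{lem:atoms},
\begin{equation}
\label{eq:upper}
\cI(\mu_\infty)\leq3^r(2s/N)^{1/4}<\tfrac14 .
\end{equation}

The $k$-th curve is a quadratic twist of $\cE_{A_k}$, where $A_k=27j_k/(6912-4j_k)\in K$. So its points give a $\overline\Q$-point $z_k$ of the $r$-th fibre power of the family $\cE_A$, and $x(P_a)(z_k)\in K$ for all $a\neq0$. Let $Z$ be minimal among the Zariski closed sets over $\overline\Q$ which contain $z_k$ for infinitely many $k$, and discard the other terms. Then $Z$ is irreducible, and each proper closed subset of $Z$ contains $z_k$ for only finitely many $k$. The function $A$ is non-constant on $Z$. The tautological points $P_1,\dots,P_r\in\cE_A(\overline\Q(Z))$ are independent, since their specialisations are.

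\smallskip
{\sc Step 1.} \emph{For $a\in\Sigma$, the functions $A$ and $x(P_a)$ on $Z$ are algebraically independent.}

Otherwise they map $Z$ dominantly to a plane curve $X$. This curve has infinitely many $K$-points, so it is defined over $K$, and by Faltings' theorem its geometric genus is at most $1$. Over $\overline\Q(X)$, the function $x(P_a)$ gives a non-torsion point on a quadratic twist of $\cE_A$. By (i) and (ii), $\hh(P_a(z_k))/h(j_k)$ has a limit which is at least $2\cdot10^{-40}$. But the triangle inequality for $\hh^{1/2}$ bounds this ratio by $r^2\eta_r\leq10^{-40}$, a contradiction.

In particular, $n=\dim Z\geq2$.

\smallskip
{\sc Step 2: a limit of heights.} Fix $\varepsilon>0$ and take $M,\Psi,\Psi'$ from Lemma~\ref{lem:approx}. Let $Z'$ be a smooth projective model of $Z$ on which $A$ and the maps
\[
\left(x(lP_a)^6:A^3:A^2\right),\qquad a\in\Sigma,\quad1\leq l\leq M,
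\]
are morphisms. All but finitely many $z_k$ may be regarded as points of $Z'$. Let $D_0=j^*(\infty)$. The functions $h(j)$ and $h_*(lP_a)$ are Weil heights on $Z'$. So $\Psi$ and $\Psi'$, applied with $Q=P_a$, define $\R$-divisor classes $D_a$ and $D_a'$, and
\begin{equation}
\label{eq:points}
\begin{aligned}
\bigl|\hh(P_a(z_k))-h_{D_a}(z_k)\bigr|&\leq\varepsilon h(j_k)+O(1),\\
\bigl|h(j_k)\widehat\mu_k(a)-h_{D_a'}(z_k)\bigr|&\leq\varepsilon h(j_k)+O(1).
\end{aligned}
\end{equation}

The morphism given by $A$ and the maps $(x(P_i)^6:A^3:A^2)$ is generically finite, so it pulls ample divisors back to big ones. By Kodaira's lemma, every ample height on $Z'$ is therefore $O\left(1+h(j)+\sum h_*(P_i)\right)$ on a dense open set. By Lemma~\ref{lem:local}, it follows that $h_D(z_k)=O(h(j_k))$ for every divisor $D$. If $D$ is numerically trivial, then $h_D(z_k)=o(h(j_k))$, since an ample divisor plus any integer multiple of $D$ is ample. Thus, along a subsequence,
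\[
\xi(D)=\lim_k h_D(z_k)/h(j_k)
\]
defines a linear form on $N^1(Z')_\R$ with $\xi(D_0)=1$. It is nonnegative on effective divisors, because each of them contains only finitely many $z_k$.

\smallskip
{\sc Step 3: approximation by curves.} Neither $N^1(Z')$ nor its effective cone changes on extending scalars to $\C$. By (iii), there are finitely many curves $C$, each a general complete intersection of very ample divisors on a model $Z''$, and weights $w_C\geq0$ with sum $1$, such that
\begin{equation}
\label{eq:curves}
\Bigl|\xi(D)-\sum_Cw_C\frac{D\cdot C}{D_0\cdot C}\Bigr|\leq\varepsilon\qquad\text{for }D=D_a,\,D_a'\quad(a\in\Sigma).
\end{equation}
Here we have used $D_0\cdot C>0$ and $\xi(D_0)=1$ to normalise the weights. Lemma~\ref{lem:approx}, applied over $\C(C)$, shows that the ratios in \eqref{eq:curves} are within $\varepsilon$ of $\delta_C(a)$ and $\widehat\mu_C(a)$, respectively. Together with \eqref{eq:points}, this gives
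\begin{equation}
\label{eq:close}
\begin{gathered}
\Bigl|\widehat\mu_\infty(a)-\sum_Cw_C\,\widehat\mu_C(a)\Bigr|\leq3\varepsilon\qquad(a\in\Sigma),\\
\sum_Cw_C\,\kappa(\delta_C)\leq r\eta_r+3\varepsilon\sum_in_i^2 .
\end{gathered}
\end{equation}

Each $C=H_1\cap\dots\cap H_{n-1}$ is a general very ample divisor on the smooth surface $S=H_1\cap\dots\cap H_{n-2}$, where $S=Z''$ if $n=2$. By Step~1, $dA\wedge dx(P_a)\neq0$ on $Z''$ for $a\in\Sigma$. This remains true on $S$, which passes through a general point with a general tangent plane. So Proposition~\ref{prop:surface} applies to each $C$. By the concavity of $\cI$ and of the square root,
\[
\cI\Bigl(\sum_Cw_C\,\mu_C\Bigr)\geq\frac12-45r^2\Bigl(r\eta_r+3\varepsilon\sum_in_i^2\Bigr)^{1/2}.
\]
Let $\varepsilon\to0$. By \eqref{eq:close} and the continuity of $\cI$, we get $\cI(\mu_\infty)\geq\frac12-45\cdot10^{-20}$. This contradicts \eqref{eq:upper}.
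\end{proof}

\subsection{Completion of the proof}

Let $E$ satisfy \eqref{eq:hyp}, so that $s\geq2$. By Lemma~\ref{lem:additive}, we may assume that $h(j)\geq h(E)/3$. Put $r_0=\lceil\log s\rceil$.

Suppose that $v$ is finite, $\ell_v>0$, and the reduction at $v$ is not split multiplicative. Then points of $E(K_v)$ have Tate parameters in a quadratic extension of $K_v$, with norm in $q^\Z$ \cite[Theorem~V.5.3 and Corollary~V.5.4]{Silv2}. So $t_v$ vanishes on $2E(K)$. Hence the measure attached to $2P_1,\dots,2P_r$, or to any subset of these points, is supported on at most $2(\omega(E)+[K:\Q])+1\leq2s$ points.

\smallskip
{\sc Case} $r\leq r_0$. Put $N_0=512\cdot81^rs$ and
\[
\rho_i=\bigl(\eta_rh(j)/\hh(2P_i)\bigr)^{1/2},\qquad n_i=\min\{\lfloor\rho_i\rfloor,N_0\}.
\]
Suppose that $\prod(n_i+1)>N_0$. Since $\eta_r$ decreases with $r$, Proposition~\ref{prop:main} applies to those $2P_i$ with $n_i\geq1$. There are only finitely many possibilities for $r$ and the $n_i$, so $h(j)$ is bounded in terms of $K$ and $s$. We choose $h_0$ large enough to exclude this.

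Thus $\prod(n_i+1)\leq N_0$. Then $n_i=\lfloor\rho_i\rfloor$ for all $i$, and $\prod\rho_i\leq N_0$. As $4\cdot81^2\cdot512^2<10^{10}$,
\begin{equation}
\label{eq:small-r}
\prod_{i=1}^r\hh(P_i)\geq\frac{(\eta_rh(j)/4)^r}{N_0^2}\geq\frac1{s^2}\left(\frac{10^{-50}h(E)}{3r^5}\right)^r .
\end{equation}

\smallskip
{\sc Case} $r>r_0$. The geometric mean of the $\hh(P_i)$ is at least that of the $r_0$ smallest among them. Since $s^{2/r_0}\leq\exp(2)<8$, inequality \eqref{eq:small-r} shows that the latter is at least $10^{-52}r_0^{-5}h(E)$.

This proves Theorem~\ref{thm:product}. \qed

\section{Proof of Theorem~\ref{thm:count} and Corollary~\ref{cor}}

Take $h_0$ as in Theorem~\ref{thm:product}. Given $R>0$, let $\Lambda$ be the lattice generated by the elements of $E(K)/E(K)_{\tors}$ with $\hh\leq R^2$, and let $n(R)$ be the number of these elements. If $\Lambda=0$, then $n(R)=1$. Otherwise let $k$ be its rank, and let $\sigma_1,\dots,\sigma_k\leq R$ be its successive minima for $\hh^{1/2}$. Put $m=\min\{k,\lceil\log s\rceil\}$ and
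\[
\vartheta=10^{52}m^5R^2/h(E).
\]
Theorem~\ref{thm:product} gives
\begin{equation}
\label{eq:minima}
1\leq\prod_{i=1}^k\frac R{\sigma_i}\leq s\,\vartheta^{k/2}.
\end{equation}
Henk \cite{Henk} proved that $n(R)\leq2^{k-1}\prod\lfloor2R/\sigma_i+1\rfloor$. So
\begin{equation}
\label{eq:henk}
n(R)\leq\prod_{i=1}^k\frac{6R}{\sigma_i}\leq s\,(36\vartheta)^{k/2}.
\end{equation}

For Theorem~\ref{thm:count}, take $R^2=10^{-56}h(E)/(\log s)^5$. As $m\leq2\log s$, we have $\vartheta\leq32\cdot10^{-4}<1/36$. Then \eqref{eq:henk} gives $n(R)\leq s$, and \eqref{eq:minima} gives $6^k\leq s$, so that $k<\log s$.

Part~(b) of the corollary is \eqref{eq:henk} with $R^2=T\,h(E)$. Part~(a) follows from Theorem~\ref{thm:product} and Minkowski's second theorem, by which the product of the squares of the successive minima of $E(K)/E(K)_{\tors}$ is at most $r^r\Reg(E/K)$. \qed

\section{Scope of Results}

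\subsection{The dependence on $s$}

Conjecture~\ref{conj:lang} predicts that the factor $s^{-2}$ in Theorem~\ref{thm:product} can be replaced by a constant depending on $K$ and $r$. Counting atoms is unlikely to achieve this. Over a larger field, dividing each $P_i$ by $n$ divides the product of the heights by $n^{2r}$, and multiplies the number of atoms by at most $n^r$. The exponent $2$ matches this scaling exactly.

\subsection{The dependence on $K$}

Apart from its degree, the field enters only in Step~1 of Proposition~\ref{prop:main}. If $K$ varies among fields of degree at most $d$, then the curve $X$ in that step has gonality at most $2d$, by a theorem of Frey \cite{Frey}. Theorem~1.2 of the recent preprint of Looper and Yap \cite{LY} gives (i) with a constant depending only on the gonality. Granting that result, our proofs give both theorems with $h_0=h_0(d,s)$ and with the numerical constants replaced by constants depending on $d$.

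\begin{thebibliography}{99}

\bibitem{AHP} P. Autissier, M. Hindry and F. Pazuki, \emph{Regulators of elliptic curves}, Int. Math. Res. Not. (2021); arXiv:1805.03484.

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013), 93--121.

\bibitem{BH} I. Ben Yaacov and E. Hrushovski, \emph{Globally valued function fields: existential closure}, preprint, 2022.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{CL} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006), 215--235.

\bibitem{David} S. David, \emph{Points de petite hauteur sur les courbes elliptiques}, J. Number Theory \textbf{64} (1997), 104--129.

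\bibitem{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem{GS} R. Gross and J. H. Silverman, \emph{$S$-integer points on elliptic curves}, Pacific J. Math. \textbf{167} (1995), 263--288.

\bibitem{Gub} W. Gubler, \emph{The Bogomolov conjecture for totally degenerate abelian varieties}, Invent. Math. \textbf{169} (2007), 377--400.

\bibitem{Henk} M. Henk, \emph{Successive minima and lattice points}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{70} (2002), 377--384.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

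\bibitem{Lang} S. Lang, \emph{Elliptic Curves: Diophantine Analysis}, Springer, 1978.

\bibitem{LY} N. Looper and J. W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Petsche} C. Petsche, \emph{Small rational points on elliptic curves over number fields}, New York J. Math. \textbf{12} (2006), 257--268.

\bibitem{Silv1} J. H. Silverman, \emph{Lower bound for the canonical height on elliptic curves}, Duke Math. J. \textbf{48} (1981), 633--648.

\bibitem{Silv2} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\bibitem{VY} P. Voutier and M. Yabuta, \emph{Lang's conjecture and sharp height estimates for the elliptic curves $y^2=x^3+b$}, arXiv:1305.6560.

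\bibitem{Zh1} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993), 171--193.

\bibitem{Zh2} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
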